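# The dual of a latent hyperfibration via generalized elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cockett, Cruttwell, Gallagher and Pronk proved that every hyperconnected latent fibration has a fibrational dual, that this dual is again a hyperconnected latent fibration, and that dualizing twice returns the original. We give a short proof from the definitions. A map of the dual is taken to be a base map together with a natural way of pulling generalized elements back along it. Composition is then composition of functions, the restriction axioms are inherited from the base, and the isomorphism with the double dual is given by one formula. A Yoneda argument recovers the original description by spans.

## 1. Introduction

**Previous work.** The fibrewise opposite of a Grothendieck fibration is classically built either from a cleavage or from equivalence classes of vertical–cartesian spans. For the span construction see Streicher's account of Bénabou's theory [7, §5], Kock [5] and Myers [6].

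Cockett, Cruttwell, Gallagher and Pronk [2] extended the span construction to latent hyperfibrations of restriction categories. Their duality theorem consists of Proposition 6.2, Theorem 6.5, Proposition 6.10 and Corollary 6.11 of [2], in the arXiv numbering. Theirs is the only proof I know. It has four stages:

1. It establishes cancellation and latent pullback properties of prone maps (Lemmas 4.13 and 4.15).
2. It introduces hyper-open maps, and uses their ranges and the calculus of latent pullbacks to check the restriction axioms on classes of spans (Propositions 6.1 and 6.2).
3. It verifies the universal property of prone lifts on representatives (Lemmas 6.3 and 6.4).
4. It analyses the subvertical maps, partial isomorphisms and prone maps of the dual, together with factorizations (Lemmas 6.6–6.9), and then sketches the double duality.

**What is new.** The theorem is that of [2]; the proof is new. We change the definition of the maps of the dual, with three consequences.

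- The proof that the dual is a latent hyperfibration (§3) uses no quotients, cleavages, partial isomorphisms, pullbacks or ranges.
- The functor to the double dual (§4) is defined on all maps at once, like the map from a vector space to its double dual. Its functoriality needs no factorization of maps.
- The span description (§5) follows by identifying spans with the maps of a restriction category already constructed. No category or restriction axiom has to be checked on spans.

We keep the full generality of [2]: the projection may be a semifunctor, and idempotents need not split. No result of [2] is used, and neither is the duality theorem for ordinary fibrations.

**Sources of the ideas.** Expressing cartesianness by bijections of hom-sets is classical, and I take the word *comorphism* from [5]. Describing a backward map by its natural action on elements is familiar from maps of sheaves over a continuous map and from morphisms of containers [1]. The principle that restriction structure can be lifted from a base appears in Cockett and Garner [3].

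## 2. Definitions and statement

Composition is in diagrammatic order. A *restriction category* assigns to each map $f:A\to B$ a map $\bar f:A\to A$ such that

$$
\text{(R1) }\ \bar f f=f,\qquad
\text{(R2) }\ \bar f\,\bar g=\bar g\,\bar f,\qquad
\text{(R3) }\ \overline{\bar f g}=\bar f\,\bar g,\qquad
\text{(R4) }\ f\bar g=\overline{fg}\,f .
$$

We use the following elementary consequences of the axioms [4, §2]. The *restriction idempotents* $d=\bar d$ on $A$ are exactly the maps $\bar f$. They form a meet-semilattice $\mathcal O(A)$ under composition. Also $\overline{f\bar g}=\overline{fg}\le\bar f$.

For composable $h$ and $f$, write

$$h\lhd f\quad\text{if}\quad h\bar f=h,\quad\text{or equivalently}\quad \overline{hf}=\bar h .$$

Read this as "$h$ lands in the domain of $f$". In [2] such a triangle is called *precise*. The relation depends on $f$ only through $\bar f$. We have $\bar f\lhd f$, and $h\lhd f$ implies $kh\lhd f$. Since $\overline{hfg}\le\overline{hf}\le\bar h$,

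$$h\lhd fg\iff h\lhd f\ \text{ and }\ hf\lhd g. \tag{1}$$

A *restriction semifunctor* $p:\mathbb E\to\mathbb B$ preserves composition and restriction, but not necessarily identities. Put $e_X=p(1_X)\in\mathcal O(pX)$. Write $\mathbb E_f(X,Y)$ for the set of maps $u:X\to Y$ *over* $f$, meaning $pu=f$. We recall the definitions of [2].

- A map $c:X\to Y$ over $f$ is *prone* if, for all $h:pT\to pX$ with $h\lhd f$ and all $y\in\mathbb E_{hf}(T,Y)$, there is a unique $x\in\mathbb E_h(T,X)$ with $xc=y$ and $x\lhd c$.
- $p$ is a *latent fibration* if, for each $Y$ and each $f:A\to pY$ with $fe_Y=f$, there is a prone map into $Y$ over $f$.
- $p$ is *hyperconnected* if it maps each $\mathcal O(X)$ bijectively onto $\{d\in\mathcal O(pX):d\le e_X\}$. We write $d_X$ for the preimage of $d$. A *hyperfibration* is a hyperconnected latent fibration.
- A map is *subvertical* if it lies over a restriction idempotent. The *strand* over $A$ is the category of objects over $A$ and subvertical maps between them.

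A *morphism* of hyperfibrations over $\mathbb B$ is a restriction functor over $\mathbb B$ that preserves prone maps.

**Theorem.** *Let $p:\mathbb E\to\mathbb B$ be a hyperfibration. There are a restriction category $\mathbb E^*$ with the same objects and a restriction semifunctor $p^*:\mathbb E^*\to\mathbb B$, with $p^*X=pX$ and $p^*(1_X)=p(1_X)$, such that:*

**(a)** *$p^*$ is a hyperfibration.*

**(b)** *The strands of $p^*$ are isomorphic to the opposites of the strands of $p$. There is an identity-on-objects isomorphism of restriction categories $\eta:\mathbb E\to\mathbb E^{**}$ over $\mathbb B$.*

**(c)** *$\mathbb E^*$ is the span category of [2]. Its maps correspond to spans $X\xleftarrow{v}S\xrightarrow{c}Y$ with $v$ subvertical, $c$ prone and $\bar v=\bar c$, taken up to subvertical partial isomorphism. Composition is by latent pullback. The class of $(v,c)$ lies over $pc$ and has restriction $(\hat v,\hat v)$, where $\hat v=(pv)_X$.*

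**(d)** *The construction is functorial and $\eta$ is natural. For hyperfibrations $\mathbb E,\mathbb F$ over $\mathbb B$, morphisms $\mathbb E\to\mathbb F^*$ correspond bijectively to morphisms $\mathbb E^*\to\mathbb F$.*

In particular, $p^*$ is a functor whenever $p$ is.

We need one preliminary observation. Suppose $p$ is hyperconnected. The condition $\overline{xu}=\bar x$ is an equation between restriction idempotents, on which $p$ is injective. Hence, for composable $x$ and $u$,

$$x\lhd u\iff px\lhd pu. \tag{2}$$

So a map $c:X\to Y$ over $f$ is prone if and only if

$$\mathbb E_h(T,X)\longrightarrow\mathbb E_{hf}(T,Y),\qquad x\longmapsto xc \tag{3}$$

is bijective for all $T$ and all $h\lhd f$. Prone maps therefore compose, by (1). Each $d_X$ is prone, because for $c=d_X$ the function (3) is the identity, by (2).

## 3. The dual is a hyperfibration

For families of sets, a map of the dual over a partial function $f$ turns an element of $Y$ over $f(a)$ into an element of $X$ over $a$, for each $a$ in the domain of $f$. We adopt this as the definition, using generalized elements.

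**Definition.** A *comorphism* $\varphi:X\to Y$ consists of a map $f:pX\to pY$ with $e_Xfe_Y=f$, together with functions

$$\varphi_h:\mathbb E_{hf}(T,Y)\longrightarrow\mathbb E_h(T,X)\qquad(T\in\mathbb E,\ \ h:pT\to pX,\ \ h\lhd f).$$

These must be *natural*: $\varphi_{(ps)h}(sy)=s\,\varphi_h(y)$ for every $s:T'\to T$. We set $p^*\varphi=f$, and we suppress $T$ from the notation.

The maps of $\mathbb E^*$ are the comorphisms. If $\mathbb E$ is large, we form them in a larger universe. The lemma in §4 shows that $\mathbb E^*$ is still locally small when $\mathbb E$ and $\mathbb B$ are.

**Proof of (a).**

*Composition.* For $\varphi:X\to Y$ over $f$ and $\psi:Y\to Z$ over $g$, define $\varphi\psi$ over $fg$ by

$$(\varphi\psi)_h(z)=\varphi_h(\psi_{hf}(z)).$$

This makes sense by (1). It is natural, and it is associative because composition of functions is.

For a restriction idempotent $d\le e_X$, let $\iota_d:X\to X$ be the comorphism over $d$ whose components are identity functions. This makes sense because $h\lhd d$ says $hd=h$. Composing a comorphism with some $\iota_d$, on either side, can shrink the set of indices $h$, but it leaves the remaining components unchanged. In particular $\iota_{e_X}$ is an identity for $X$.

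*Restriction.* For $\varphi:X\to Y$ over $f$ we have $\bar f\le e_X$, so we may put $\bar\varphi=\iota_{\bar f}$. In each of (R1)–(R4), the two sides lie over the same map, because the axiom holds in $\mathbb B$. They also have the same components: those of $\varphi$ in (R1) and (R4), and identity functions in (R2) and (R3).

So $\mathbb E^*$ is a restriction category and $p^*$ is a restriction semifunctor. The restriction idempotents on $X$ are exactly the $\iota_d$ with $d\le e_X$, so $p^*$ is hyperconnected.

*Prone lifts.* Let $u:X\to Y$ be a map of $\mathbb E$ over $f$. Let $\chi:Z\to Y$ be a comorphism over $hf$, where $h\lhd f$. Define a comorphism $\chi/u:Z\to X$ over $h$ by

$$(\chi/u)_k(x)=\chi_k(xu). \tag{4}$$

Both sides have the same indices $k$, because $\overline{hf}=\bar h$. Naturality is inherited from $\chi$. Finally $e_Zhe_X=h$, because $\bar h=\overline{hf}\le e_Z$ and $h=h\bar f$ with $\bar f\le e_X$.

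Now let $c:X\to Y$ be prone over $f$. The inverses of the bijections (3) form a comorphism $c^\dagger:X\to Y$ over $f$, given by $c^\dagger_h(xc)=x$. For $\varphi:Z\to X$ over $h$, the equation $\varphi c^\dagger=\chi$ says that $\varphi_k(x)=\chi_k(xc)$ for all $k$ and $x$. That is,

$$\varphi c^\dagger=\chi\iff\varphi=\chi/c. \tag{5}$$

So $c^\dagger$ is prone, by criterion (3) applied to $p^*$. Every prone lift $c$ for $p$ thus gives a prone lift $c^\dagger$ for $p^*$. ∎

## 4. The double dual

**Lemma (Yoneda).** *Let $c:S\to Y$ be prone over $f$, and let $X$ satisfy $pX=pS$ and $\bar f\le e_X$. Then evaluation at $c$,*

$$\mathbb E^*_f(X,Y)\longrightarrow\mathbb E_{\bar f}(S,X),\qquad\varphi\longmapsto\varphi_{\bar f}(c),$$

*is a bijection. Its inverse sends $v$ to the comorphism $\langle v,c\rangle$ defined by*

$$\langle v,c\rangle_h(xc)=xv\qquad(h\lhd f,\ \ x\in\mathbb E_h(T,S)). \tag{6}$$

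*Proof.* By (3), formula (6) defines a family of functions, and this family is visibly natural. We have $\bar c=\bar v$, since both lie over $\bar f$. Taking $x=\bar c$ in (6) gives $\langle v,c\rangle_{\bar f}(c)=v$. Conversely, for any $\varphi$, naturality and $h\bar f=h$ give $\varphi_h(xc)=x\,\varphi_{\bar f}(c)$. ∎

**Proof of (b).**

*Strands.* Let $pX=pY$ and $d\le e_Xe_Y$. Apply the lemma with $c=d_Y$. The comorphisms $X\to Y$ over $d$ correspond to the maps $v:Y\to X$ over $d$, and their components are $y\mapsto yv$. This correspondence preserves identities and reverses composition.

*The functor $\eta$.* For $u:X\to Y$ over $f$, define $\eta(u)$ over $f$ by

$$\eta(u)_h:\mathbb E^*_{hf}(Z,Y)\longrightarrow\mathbb E^*_h(Z,X),\qquad\chi\longmapsto\chi/u .$$

Formula (4) gives

$$(\zeta\chi)/u=\zeta(\chi/u),\qquad\chi/(uu')=(\chi/u')/u,\qquad\chi/d_X=\chi,$$

where the last equation uses (2). The first says that $\eta(u)$ is natural, so it is a map of $\mathbb E^{**}$. The second says that $\eta$ preserves composition. The third says that $\eta(d_X)=\iota_d$, so $\eta$ preserves identities and restriction.

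*Bijectivity.* Fix $f:pX\to pY$ with $e_Xfe_Y=f$; over any other $f$, neither category has maps $X\to Y$. Put $d=\bar f$ and take a prone $c:S\to Y$ over $f$. Note that $d\le e_X$ and $d\le e_S$. There are bijections

$$\mathbb E^{**}_f(X,Y)\longrightarrow\mathbb E^*_d(S,X)\longrightarrow\mathbb E_d(X,S)\longrightarrow\mathbb E_f(X,Y).$$

The first is evaluation at $c^\dagger$, by the lemma for $p^*$. The second is evaluation at $d_X$, by the lemma for $p$. The third is composition with $c$, by (3). For $u\in\mathbb E_f(X,Y)$ we have $d_X=\bar u$, so these bijections send

$$\eta(u)\ \longmapsto\ c^\dagger/u\ \longmapsto\ c^\dagger_d(d_Xu)=c^\dagger_d(u)\ \longmapsto\ u. \tag{7}$$

Hence $\eta:\mathbb E_f(X,Y)\to\mathbb E^{**}_f(X,Y)$ is the inverse of their composite. ∎

## 5. The description by spans

We now prove (c). By a *span* we mean $X\xleftarrow{v}S\xrightarrow{c}Y$ with $c$ prone, $v$ subvertical and $\bar v=\bar c$. By hyperconnectedness, the conditions on $v$ say exactly that $pv=\overline{pc}$. They force $\overline{pc}\le e_X$.

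By the lemma, each span gives a comorphism $\langle v,c\rangle$ over $pc$. Since prone lifts exist, every comorphism arises in this way.

**Identities and restriction.** By (6), $\langle d_X,d_X\rangle=\iota_d$. So the identity of $X$ is $\langle1_X,1_X\rangle$, and the restriction of $\langle v,c\rangle$ is $\langle\hat v,\hat v\rangle$.

**Equality.** Let $(v,c)$ and $(v',c')$ be spans from $X$ to $Y$, with apexes $S,S'$ and with $pc=f$, $pc'=f'$. In [2] they are *equivalent* if there are a subvertical $\alpha:S\to S'$ and a map $\beta:S'\to S$ with

$$\alpha\beta=\bar\alpha=\bar c,\qquad\beta\alpha=\bar\beta=\overline{c'},\qquad(\alpha v',\alpha c')=(v,c),\qquad(\beta v,\beta c)=(v',c').$$

We show that this holds if and only if $\langle v,c\rangle=\langle v',c'\rangle$.

Suppose the spans are equivalent. Then $p\alpha=\bar f$ and $\overline{f'}=(p\beta)\bar f$, so $\overline{f'}\le\bar f$. Hence $f=\bar ff'=f'$. The comorphism $\langle v',c'\rangle$ sends $c=\alpha c'$ to $\alpha v'=v$, so it equals $\langle v,c\rangle$ by the lemma.

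Conversely, suppose the comorphisms are equal, so that $f=f'$. By (3) there are $\alpha,\beta$ over $\bar f$ with $\alpha c'=c$ and $\beta c=c'$. Hyperconnectedness gives $\bar\alpha=\bar c$. The maps $\alpha\beta$ and $\bar c$ lie over $\bar f$ and have the same composite with $c$, so they are equal. Evaluating both comorphisms at $c=\alpha c'$ gives $v=\alpha v'$. The remaining equations follow by symmetry.

**Composition.** Take spans $X\xleftarrow{v}S\xrightarrow{c}Y$ and $Y\xleftarrow{v'}S'\xrightarrow{c'}Z$, with $pc=f$ and $pc'=g$. Put $d=\overline{fg}$, and let $m:P\to S'$ be any prone map over $f\bar g$. Then $mv'$ lies over $f\bar g=df$, and $d\lhd f$. So there is a unique $w$ over $d$ with $wc=mv'$:

$$
\begin{array}{ccc}
P&\xrightarrow{\ m\ }&S'\\
{\scriptstyle w}\big\downarrow&&\big\downarrow{\scriptstyle v'}\\
S&\xrightarrow{\ c\ }&Y
\end{array}
\tag{8}
$$

The pair $(wv,mc')$ is a span over $fg$. For $x:T\to P$ over $h\lhd fg$, apply $\langle v',c'\rangle_{hf}$ and then $\langle v,c\rangle_h$:

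$$xmc'\ \longmapsto\ xmv'=xwc\ \longmapsto\ xwv.$$

Therefore $\langle v,c\rangle\langle v',c'\rangle=\langle wv,mc'\rangle$.

**This is composition by latent pullback.** A commuting square as in (8) is a *latent pullback* [2, §2] if $w\lhd c$, $m\lhd v'$, and, whenever $ac=bv'=t$, there is a unique $k$ with

$$\bar k=\bar t,\qquad k\lhd w,\qquad k\lhd m,\qquad kw=\bar t\,a,\qquad km=\bar t\,b. \tag{9}$$

Given the first three conditions, the last two are the inequalities $kw\le a$ and $km\le b$ used in [2].

For our square, $w\lhd c$ and $m\lhd v'$ hold by (2). Given $a$ and $b$, replace them by $\bar ta$ and $\bar tb$, so that $\bar a=\bar b=\bar t$. Then $a\lhd c$ and $b\lhd v'$. Putting $h=pa$, we get $h\lhd f$ and $pb=(pb)\bar g=hf$. By (1), $h\lhd f\bar g$, that is, $hd=h$.

Any solution of (9) lies over $h$, because $pk=(pk)d=p(kw)=h$. Since $m$ is prone, exactly one $k$ over $h$ satisfies $km=b$. This $k$ meets the first three conditions of (9), by hyperconnectedness and (2). It also satisfies $kw=a$, because both maps lie over $h$ and $kwc=kmv'=bv'=ac$. So (8) is a latent pullback.

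Finally, let $(a,b)$ be any latent pullback of $c$ and $v'$ with $a$ subvertical and $b$ prone. The calculation above gives $pa\le d$ and $pb=(pa)f$. The universal property of $(a,b)$ factors $w$ through $a$, so $d\le pa$. Thus $pa=d$ and $pb=f\bar g$, and $(a,b)$ is one of the squares (8). This proves (c). ∎

## 6. Functoriality

We prove (d). First, every prone map $\varphi$ of $\mathbb E^*$ has the form $c^\dagger$. Indeed, $\varphi^\dagger$ is prone in $\mathbb E^{**}$, so by (b) it equals $\eta(c)$ for a prone $c$. By (5), $\eta(c)=c^{\dagger\dagger}$. The operation $\dagger$ is injective, since a prone map over $f$ is the image under (3) of the restriction idempotent over $\bar f$. Hence $\varphi=c^\dagger$.

Let $F:\mathbb E\to\mathbb F$ be a morphism of hyperfibrations over $\mathbb B$. It preserves spans, their equivalence, the squares (8) and the idempotents $d_X$. By §5,

$$F^*\langle v,c\rangle=\langle Fv,Fc\rangle$$

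defines a restriction functor $\mathbb E^*\to\mathbb F^*$ over $\mathbb B$, functorially in $F$. It sends $c^\dagger=\langle\bar c,c\rangle$ to $(Fc)^\dagger$, so it preserves prone maps.

Given $u$ in $\mathbb E$, use (3) to write $u=vc$, with $c$ prone over $pu$ and $v$ over $\overline{pu}$. For any such factorization, (7) says that

$$\eta(u)=\big\langle\langle v,\bar u\rangle,\ c^\dagger\big\rangle .$$

Applying $F^{**}$ gives $F^{**}(\eta(u))=\eta(Fu)$, so $\eta$ is natural.

The square of the functor $(-)^*$ is thus isomorphic to the identity, so $(-)^*$ is an equivalence. Consequently

$$\mathrm{Hom}(\mathbb E,\mathbb F^*)\cong\mathrm{Hom}(\mathbb E^*,\mathbb F^{**})\cong\mathrm{Hom}(\mathbb E^*,\mathbb F).$$

This completes the proof of the theorem. ∎

**Remark.** Of hyperconnectedness, §3 uses only the injectivity of $p$ on each $\mathcal O(X)$, which [2] calls being *separated*. So the comorphisms of any separated latent fibration form a hyperfibration. Together with (b), this shows that a separated latent fibration is isomorphic over $\mathbb B$ to its double dual exactly when it is hyperconnected.
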